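\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}
\usepackage[a4paper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the perturbation theorem\\ for sets having curves in $d$ directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Tak\'a\v{c}. If a separable subset $S$ of a complete metric space has a $d$-dimensional weak tangent field and $\mu$ is a finite Borel measure on $S$, then a typical $1$-Lipschitz map into a Euclidean space sends a set of full measure to a set of Hausdorff dimension at most $d$. The original proof rests on Bate's construction of Lipschitz functions which are nearly flat at small scales. We replace that construction, and the estimates needed to compose and extend such functions, by one explicit formula whose Lipschitz bound can be read off term by term.
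\end{abstract}

\section{Introduction}

Recall that a set is purely $1$-unrectifiable if it meets every Lipschitz image of a subset of $\R$ in a set of zero length. A set with a $d$-dimensional weak tangent field may contain pieces of curves, but at each point they may run in only $d$ independent directions. Neither condition bounds the Hausdorff dimension of the set. Nevertheless, Tak\'a\v{c} \cite{T}, building on the work of Bate \cite{B}, proved that a typical $1$-Lipschitz image of such a set has dimension at most $d$, once a null set of a given measure is discarded. In this paper we prove his theorem directly from the definitions.

\subsection{A construction on the real line}

The idea is easiest to see when $K\subset\R$ is a non-empty compact null set, and we wish to approximate the identity by a $1$-Lipschitz function which collapses $K$. Fix $r>0$. For $z\in K$, let $n(z)$ be the largest cardinality of an $r$-separated subset of $K$ with maximum $z$. Each of the functions
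\[
    x\mapsto \max\{z+r,\,x\}-2r\,n(z),\qquad z\in K,
\]
is constant up to $z+r$ and has slope one afterwards. Take the lower envelope of these functions and the identity. It is $1$-Lipschitz, and it differs from the identity by at most $2r\max n$, which tends to zero with $r$ because $K$ is null.

Now let $x\in K$. If the function with index $z$ has already started to rise at $x$, then $n(z)<n(x)$, and so at $x$ it lies above the function with index $x$. Hence only the constant parts are visible on $K$. In a metric space the constant parts will be replaced by cones of small slope, which we round to a discrete set of values before taking the envelope.

\subsection{Typical maps on metric spaces}

For a metric space $X$, let $\Lip_1(X,\R^m)$ be the set of bounded $1$-Lipschitz maps from $X$ to Euclidean $\R^m$, with the supremum distance. A subset is \emph{residual} if it contains a countable intersection of dense open sets. Weak tangent fields are recalled in Definition \ref{D:field}. As in \cite{B,T}, they are defined on Borel sets, so the set $S$ below is Borel.

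\begin{theorem}[{\cite[Theorem 1.4]{T}}]\label{T:main}
Suppose that $S$ is a separable subset of a complete metric space $X$ and that $S$ admits a $d$-dimensional weak tangent field, where $d\geq 0$. Let $\mu$ be a finite Borel measure on $S$ and let $m\in\N$. Then the maps $f$ for which there is a set $N\subset S$ with
\[
    \mu(N)=0\qquad\text{and}\qquad \dim_H f(S\setminus N)\leq d
\]
form a residual subset of $\Lip_1(X,\R^m)$.
\end{theorem}

The case $d=0$ is the statement for purely $1$-unrectifiable sets \cite[Theorem 1.3]{T}.

The difficulty lies in approximating a real-valued function, with almost no increase in its increments, by one which takes finitely many values on most of the measure. In \cite{T} this is done in stages. First, \cite[Proposition 3.5]{B} supplies a function which is nearly flat at small scales. This is composed with a steep staircase function. Separate estimates at small and large scales then show that the flatness compensates for the steepness, and a further lemma extends the composition to $X$ \cite[Subsections 3.1 and 3.2]{T}.

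Here the approximation is the single envelope \eqref{E:formula}. It is defined on all of $X$, and each function in the envelope already has the required bound on increments. Thus there is no flattening step, no comparison of scales and no extension. We also do not need the $\tilde A$ sets or the gluing lemma of \cite{B}. The only outside results we use are the textbook facts listed in Subsection \ref{SS:facts}.

\subsection{Relation to earlier results}

The use of chains in a partial order to study null sets goes back to Alberti, Cs\"ornyei and Preiss \cite{ACP}. Schioppa \cite{Sch} carried it over to metric spaces. He bounds the length of chains, applies Mirsky's lemma \cite{Mir} to cover the set by thin strips in an ambient cylinder, and makes the strips disjoint in order to build Lipschitz approximations; see also Marchese \cite{Mar} for Euclidean spaces. Our Lemma \ref{L:chains} is a version of that bound on chains, and our function $n$ is the height function from the proof of Mirsky's lemma. Other constructions of nearly flat functions, such as those in \cite{AGPP,BES}, optimise an integral over curves or curve fragments. Taking an infimum of cones is, of course, the method of McShane's extension theorem.

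The staircase, and the choice of its position by the pigeonhole principle, are taken from \cite[Subsection 3.1]{T}. The outer scheme is that of \cite{B,T}: split $S$ into pieces on which the tangent field is almost constant, perturb the normal coordinates, and apply a category argument. What we add is the formula \eqref{E:formula} and the identity \eqref{E:identity}, which we have not found in the literature. We do not revisit the converse results of \cite[Section 5]{T}.

\subsection{Structure of the paper}

Section \ref{S:prel} fixes the definitions and extracts the one property of weak tangent fields that we need. Section \ref{S:perturb} constructs the perturbations. Section \ref{S:residual} deduces Theorem \ref{T:main} and records some variants.

\section{Preliminaries}\label{S:prel}

Throughout, $(X,\rho)$ is a metric space, $\Lip(F)$ is the Lipschitz constant of a map $F$, and $\mathcal L^1$ is Lebesgue measure on $\R$.

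\subsection{Standard facts}\label{SS:facts}

We use the following three facts.
\begin{enumerate}
    \item A finite Borel measure on a complete separable metric space is inner regular with respect to compact sets \cite[Theorem 17.11]{K}. In the setting of Theorem \ref{T:main}, we apply this in the closure of $S$.
    \item The non-empty compact subsets of a compact metric space form a compact space under the Hausdorff distance \cite[Theorem 4.26]{K}.
    \item A Lipschitz map $\psi$ from a compact set $D\subset\R$ to $\R^m$ is differentiable, relative to $D$, at almost every $t\in D$, and $|\psi'(t)|\leq\Lip(\psi)$.
\end{enumerate}

\subsection{Curve fragments and weak tangent fields}

A \emph{curve fragment} is a Lipschitz map from a compact subset of $\R$ to $X$. Requiring the domain to lie in $[0,1]$, as in \cite{T}, amounts to an affine change of parameter. We write $G(m,d)$ for the compact space of $d$-dimensional subspaces of $\R^m$, the distance between two subspaces being the norm of the difference of their orthogonal projections.

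\begin{definition}\label{D:field}
Let $S\subset X$ be Borel and $F\colon X\to\R^m$ Lipschitz. A Borel map $\tau\colon S\to G(m,d)$ is a \emph{weak tangent field to $S$ with respect to $F$} if every curve fragment $\gamma$ satisfies
\[
    (F\circ\gamma)'(t)\in\tau(\gamma(t))\qquad\text{for almost every } t\in\gamma^{-1}(S).
\]
The set $S$ \emph{admits a $d$-dimensional weak tangent field} if such a $\tau$ exists for every $m\geq d$ and every Lipschitz $F\colon X\to\R^m$.
\end{definition}

\begin{definition}
Let $\varphi\colon X\to\R$ be Lipschitz and $\eps>0$. A set $C\subset X$ is \emph{$(\varphi,\eps)$-steep} if
\[
    |\varphi(x)-\varphi(y)|\geq\eps\rho(x,y)\qquad\text{for all } x,y\in C.
\]
A compact set $K\subset X$ is \emph{$(\varphi,\eps)$-null} if $\mathcal L^1(\varphi(C))=0$ for every compact $(\varphi,\eps)$-steep set $C\subset K$.
\end{definition}

\begin{lemma}\label{L:null}
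Let $\tau$ be a weak tangent field to $S$ with respect to $F\colon X\to\R^m$, where $\Lip(F)<1$. Suppose that $K\subset S$ is compact, $T\colon\R^m\to\R$ is linear, and $|T(v)|\leq\eps|v|$ whenever $x\in K$ and $v\in\tau(x)$. Then $K$ is $(T\circ F,\eps)$-null.
\end{lemma}

\begin{proof}
Put $\varphi=T\circ F$ and let $C\subset K$ be compact and $(\varphi,\eps)$-steep. Then $\varphi$ is injective on $C$, and its inverse $\gamma\colon\varphi(C)\to C$ is a $(1/\eps)$-Lipschitz curve fragment. If $\varphi(C)$ had positive measure, there would be a point $t$ at which $v=(F\circ\gamma)'(t)$ exists and belongs to $\tau(\gamma(t))$. Since $T\circ F\circ\gamma$ is the identity, we would obtain
\[
    1=T(v)\leq\eps|v|\leq\Lip(F)<1. \qedhere
\]
\end{proof}

\section{Perturbations which concentrate measure}\label{S:perturb}

In the first two subsections we fix a Lipschitz function $\varphi\colon X\to\R$, a number $\eps>0$ and a non-empty compact $(\varphi,\eps)$-null set $K\subset X$.

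\subsection{Counting points in chains}

Given $r>0$, define a relation on $K$ by
\[
    z\prec x\quad\Longleftrightarrow\quad \varphi(x)\geq\varphi(z)+\eps\rho(z,x)+r.
\]
An \emph{$r$-chain} is a finite set of points $z_1\prec z_2\prec\dots\prec z_n$ of $K$. The relation is transitive by the triangle inequality. Hence an $r$-chain is $(\varphi,\eps)$-steep, and the values of $\varphi$ on it are at least $r$ apart. As $\varphi(K)$ is bounded, the largest cardinality $M(r)$ of an $r$-chain is finite.

\begin{lemma}\label{L:chains}
We have $rM(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$, numbers $r_k\to0$ and $r_k$-chains $C_k$ with $r_k\,\#C_k\geq c$. Passing to a subsequence, we may assume that $C_k$ converges to a compact set $C\subset K$ in the Hausdorff distance. Steepness passes to the limit, so the compact set $\varphi(C)$ has measure zero. Choose an open set $U\supset\varphi(C)$ with $\mathcal L^1(U)<c$. For large $k$, the set $U$ contains the intervals $[\varphi(z),\varphi(z)+r_k)$, $z\in C_k$. These are pairwise disjoint and have total length at least $c$, a contradiction.
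\end{proof}

\subsection{A formula for the real-valued perturbation}

\begin{proposition}\label{P:scalar}
Let $\mu$ be a finite Borel measure on $K$, let $q\geq2$ be an integer and let $\delta>0$. There are a function $g\colon X\to\R$ and a compact set $E\subset K$ such that
\begin{enumerate}
    \item\label{I:lip} $|g(x)-g(y)|\leq\max\{|\varphi(x)-\varphi(y)|,\ q\eps\rho(x,y)\}$ for all $x,y\in X$;
    \item\label{I:close} $\varphi-\delta\leq g\leq\varphi$ on $X$;
    \item\label{I:finite} $\mu(K\setminus E)\leq\mu(K)/q$ and $g(E)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:chains}, we can fix $r>0$ with $2rM(r)\leq\delta$. For $z\in K$, let $n(z)$ be the largest cardinality of an $r$-chain whose last point is $z$. Then $1\leq n(z)\leq M(r)$, and $z\prec x$ implies $n(z)\leq n(x)-1$. For $z\in K$ and $x\in X$ put
\[
    a_z(x)=\varphi(z)+\eps\rho(z,x)+r-2r\,n(z),\qquad b_z(x)=\varphi(x)-2r\,n(z).
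\]
Call $h\colon\R\to\R$ \emph{admissible} if it is non-decreasing and $q$-Lipschitz, and $t\leq h(t)\leq t+r$ for all $t$. For admissible $h$, define
\begin{equation}\label{E:formula}
    g_h(x)=\min\Big\{\varphi(x),\ \inf_{z\in K}\max\big\{h(a_z(x)),\,b_z(x)\big\}\Big\},\qquad x\in X.
\end{equation}
Since $b_z\geq\varphi-\delta$, the function $g_h$ satisfies \ref{I:close}. Each of $\varphi$, $b_z$ and $h\circ a_z$ satisfies the inequality in \ref{I:lip}, and this inequality is preserved by maxima and by real-valued infima. So $g_h$ satisfies \ref{I:lip} as well. It remains to choose $h$ so that \ref{I:finite} holds.

We first compute $g_h(x)$ for $x\in K$. If $z\not\prec x$, then $b_z(x)<a_z(x)\leq h(a_z(x))$, so the term with index $z$ in \eqref{E:formula} equals $h(a_z(x))$. In particular, the term with index $x$ equals
\[
    h(a_x(x))\leq a_x(x)+r=\varphi(x)-2r\,(n(x)-1).
\]
The right-hand side is at most $\varphi(x)$, and it is at most $b_z(x)$ whenever $z\prec x$. We may therefore drop from \eqref{E:formula} both $\varphi(x)$ and all terms with $z\prec x$. As $h$ is continuous and non-decreasing, we obtain
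\begin{equation}\label{E:identity}
    g_h(x)=h(u(x))\quad\text{for } x\in K,\qquad\text{where}\quad u(x)=\inf\{a_z(x): z\in K,\ z\not\prec x\}.
\end{equation}
The function $u\colon K\to\R$ does not depend on $h$. It is continuous, because the identity is admissible and $u=g_{\mathrm{id}}$ on $K$.

The $q$ open sets
\[
    R_s=s+r\Z+(0,r/q),\qquad s=0,\ r/q,\ \dots,\ (q-1)r/q,
\]
are pairwise disjoint, so one of them satisfies $\mu(u^{-1}(R_s))\leq\mu(K)/q$. Let $h$ be the piecewise affine function with $h(s)=s$ which has slope $q$ on $R_s$ and slope $0$ elsewhere. Then $h(t)-t$ is $r$-periodic with values in $[0,r-r/q]$, so $h$ is admissible. Moreover, $h$ maps $\R\setminus R_s$ into $s+r\Z$. Take $g=g_h$ and the compact set $E=K\setminus u^{-1}(R_s)$. By \eqref{E:identity}, $g(E)$ is a bounded subset of $s+r\Z$, and hence finite.
\end{proof}

\subsection{From real-valued to vector-valued perturbations}

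\begin{theorem}\label{T:dense}
Let $X$, $S$ and $\mu$ be as in Theorem \ref{T:main}, and let $m>d$ and $\eta>0$. Then every $F\in\Lip_1(X,\R^m)$ can be uniformly approximated by maps $G\in\Lip_1(X,\R^m)$ with the following property: there is a compact set $E\subset S$ such that $\mu(S\setminus E)<\eta$ and $G(E)$ lies in finitely many $d$-dimensional affine subspaces.
\end{theorem}

\begin{proof}
Since $F$ is bounded, $tF\to F$ uniformly as $t\uparrow1$, so we may assume that $L=\Lip(F)<1$. Choose an integer $q\geq2$, and then $\eps>0$, such that
\[
    m\mu(S)/q<\eta/2\qquad\text{and}\qquad L+mq\eps<1.
\]

Let $\tau$ be a $d$-dimensional weak tangent field to $S$ with respect to $F$. Partition $G(m,d)$ into finitely many Borel sets of diameter at most $\eps$, and approximate their preimages under $\tau$ from inside by compact sets. This gives pairwise disjoint non-empty compact sets $K_1,\dots,K_J\subset S$ and subspaces $W_1,\dots,W_J\in G(m,d)$ such that $\mu(S\setminus\bigcup_jK_j)<\eta/2$ and
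\begin{equation}\label{E:aligned}
    \dist(v,W_j)\leq\eps|v|\qquad\text{whenever } x\in K_j \text{ and } v\in\tau(x).
\end{equation}
Choose Lipschitz functions $\chi_1,\dots,\chi_J\colon X\to[0,1]$ with disjoint supports and with $\chi_j=1$ on $K_j$. Only now do we fix a small $\delta>0$.

Consider one index $j$. Take an orthonormal basis $e_1,\dots,e_m$ of $\R^m$ whose first $d$ vectors span $W_j$, and put $\varphi_i=e_i\cdot F$. For $i>d$, the set $K_j$ is $(\varphi_i,\eps)$-null by \eqref{E:aligned} and Lemma \ref{L:null}. Apply Proposition \ref{P:scalar} to each such $\varphi_i$ on $K_j$. Call the resulting functions $g_i$, let $E_j\subset K_j$ be the intersection of the resulting compact sets, and put
\[
    G_j=\sum_{i\leq d}\varphi_ie_i+\sum_{i>d}g_ie_i.
\]
By \ref{I:lip},
\[
    |G_j(x)-G_j(y)|^2\leq|F(x)-F(y)|^2+m(q\eps)^2\rho(x,y)^2,
\]
so $\Lip(G_j)\leq L+mq\eps$. By \ref{I:close}, $\|G_j-F\|_\infty\leq m\delta$. By \ref{I:finite}, $\mu(K_j\setminus E_j)\leq m\mu(K_j)/q$, and $G_j(E_j)$ lies in finitely many translates of $W_j$.

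Put $\chi_0=1-\sum_{j=1}^J\chi_j\geq0$ and $G_0=F$, and define
\[
    G=\sum_{j=0}^J\chi_jG_j,\qquad E=\bigcup_{j=1}^JE_j.
\]
Then $\|G-F\|_\infty\leq m\delta$ and $\mu(S\setminus E)<\eta$. Since $G=G_j$ on $K_j$, the image $G(E)$ has the required form. Finally,
\[
    G(x)-G(y)=\sum_{j=0}^J\chi_j(x)\big(G_j(x)-G_j(y)\big)+\sum_{j=1}^J\big(\chi_j(x)-\chi_j(y)\big)\big(G_j(y)-F(y)\big),
\]
and therefore $\Lip(G)\leq L+mq\eps+m\delta\sum_{j=1}^J\Lip(\chi_j)$. This is less than $1$ for all sufficiently small $\delta$.
\end{proof}

\section{Residuality}\label{S:residual}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $m\leq d$, every map has the stated property, so let $m>d$. For $k\in\N$, let $\mathcal U_k$ consist of those $f\in\Lip_1(X,\R^m)$ for which there are a compact set $E\subset S$ and finitely many open balls $B(y_i,r_i)\subset\R^m$ with
\[
    \mu(S\setminus E)<2^{-k},\qquad f(E)\subset\bigcup_iB(y_i,r_i),\qquad\sum_ir_i^{\,d+1/k}<2^{-k}.
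\]
The set $\mathcal U_k$ is open: since $f(E)$ is compact, the same $E$ and the same balls serve for all maps close to $f$. It is dense by Theorem \ref{T:dense}, because a bounded subset of finitely many $d$-dimensional affine subspaces can be covered by $O(r^{-d})$ balls of radius $r$ as $r\to0$.

Let $f\in\bigcap_k\mathcal U_k$, and let $E_k$ be a compact set witnessing $f\in\mathcal U_k$. Put
\[
    A_l=\bigcap_{k\geq l}E_k,\qquad N=S\setminus\bigcup_lA_l.
\]
Then $\mu(N)\leq\sum_{k\geq l}2^{-k}$ for every $l$, so $\mu(N)=0$. Fix $s>d$ and $l\in\N$. For every $k\geq l$ with $d+1/k\leq s$, the balls covering $f(E_k)$ also cover $f(A_l)$. Their radii are less than $1$, so $\sum_ir_i^s<2^{-k}$. Hence $f(A_l)$ has zero $s$-dimensional Hausdorff measure, and so does $f(S\setminus N)=\bigcup_lf(A_l)$. As $s>d$ was arbitrary, $\dim_Hf(S\setminus N)\leq d$.
\end{proof}

We close by explaining how the same argument gives residuality in the other settings of \cite[Section 4]{T}.

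\begin{remark}
The measure may be $\sigma$-finite, since it then has the same null sets as a finite measure. The Lipschitz bound $1$ may be replaced by any positive constant, by scaling. Completeness of $X$ and the assumption that $S$ is separable and Borel were used only for inner regularity. It is therefore enough that $\mu$ be carried by a $\sigma$-compact set admitting a $d$-dimensional weak tangent field.
\end{remark}

\begin{remark}
The Euclidean norm may be replaced by any norm on $\R^m$ with the following property. Each $W\in G(m,d)$ admits a linear projection $P$ onto $W$, unit vectors $w_1,\dots,w_m$, and linear functionals $T_1,\dots,T_m$ which vanish on $W$ and have norms bounded independently of $W$, such that for all $v\in\R^m$
\[
    v=Pv+\sum_iT_i(v)w_i,\qquad\Big\|Pv+\sum_il_iT_i(v)w_i\Big\|\leq\|v\|\quad\text{whenever } \max_i|l_i|\leq1.
\]
This holds under the condition $\tilde K(V,d)=1$ of \cite[Definition 3.9]{T}, and in particular for the $\ell^p$ norms when $d=0$.

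Indeed, in the proof of Theorem \ref{T:dense}, partition $G(m,d)$ so finely that the functionals belonging to $W_j$ satisfy the hypothesis of Lemma \ref{L:null} on $K_j$; that lemma holds for any norm. Take $\varphi_i=T_i\circ F$ for all $i$, and $G_j=P\circ F+\sum_ig_iw_i$. By Proposition \ref{P:scalar}\,\ref{I:lip}, for any $x,y\in X$ we can write
\[
    g_i(x)-g_i(y)=l_i\,T_i(F(x)-F(y))+\theta_i,\qquad|l_i|\leq1,\quad|\theta_i|\leq q\eps\rho(x,y).
\]
Thus again $\Lip(G_j)\leq L+mq\eps$, and the rest of the proof is unchanged.
\end{remark}

\end{document}
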